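\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{SHARP BOUNDS ON THE FREQUENCY SHIFT\\ OF GRAVITATIONAL WAVES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a source at rest at any depth in a static spherical distribution of matter, the optimal bounds on the frequency shift are obtained to all orders in the field. With a regular centre, total mass $M$, non-negative pressures and $p+2p_T\le\rho$, a source at area radius $r\le 9M/4$ has $1+z\le 27M/(4r)$. This continues the Buchdahl--Andr\'easson surface limit $z\le2$ into the interior, from which gravitational waves can be received. At least 36\% of the emitted rays escape, however large the redshift. The optimal bound is found in closed form for every condition $p+2p_T\le\Omega\rho$, every radius and every mass of a central object. Under the dominant energy condition with non-negative pressures the optimal law is $1+z\le C(M/r)^2$, with $C\simeq22.66$. The bounds fix the band that a resonant detector must cover.
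\end{abstract}

\noindent PACS Nos.: 04.30.Nk, 04.40.Dg, 95.55.Ym.

\section{Introduction}

Since the first direct detection of gravitational waves \cite{Abbott}, the masses of their sources have been inferred from the received frequencies. A gravitational shift of these frequencies imitates a change of mass \cite{Chen}, and it can move a signal out of the band of a narrow detector. One therefore needs to know how large the shift can be.

De Sousa \cite{Sousa} used geometric optics \cite{Isaacson} to obtain, in units $G=c=1$,
\begin{equation}\label{first}
\Delta f/f=\phi_1-\phi_2 ,
\end{equation}
where $\phi_1$ and $\phi_2$ are the potentials at the source and at the earth. By carrying this first-order formula into strong fields, he estimated shifts of 15\% for a neutron star and 50\% for a black hole. Later work found that a dilute halo shifts the ringdown of a black hole by the central potential of the halo, to leading order \cite{Cardoso,Pezzella}.

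The classical strong-field limits concern emission from a surface \cite{Buchdahl,Bondi}. Let $\rho$ be the energy density and $p$, $p_T$ the radial and tangential pressures. Andr\'easson \cite{Andreasson} proved that $\rho,p\ge0$ and $p+2p_T\le\Omega\rho$ give the sharp surface limit $z\le2\Omega$. Karageorgis and Stalker \cite{KS} found the sharp limits for other conditions, including the dominant energy condition. These limits do not apply to gravitational waves, to which the body is transparent, and interior redshifts can be arbitrarily large \cite{BKZ}. Martin and Visser \cite{MV} bounded them for isotropic fluids with non-increasing mean density, in terms of the central pressure.

For a central black hole, matter with positive energy lowers the surface gravity \cite{Visser}. After results on nested shells by Riojas and Strassler \cite{RS1,RS2,Riojas}, Andr\'easson and Riojas \cite{AR} proved that the Hawking temperature is at least $1/(8\pi M)$ if $\rho,p\ge0$ and $p+2p_T\le\rho$. This bounds the shift next to the hole. It does not bound the shift inside a body with no horizon.

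The present paper determines the optimal bounds at every radius, with or without a central object, assuming neither isotropy nor a monotone density. The main tool is a new monotonicity formula.

Consider the metric
\begin{equation}\label{metric}
ds^2=-N(r)^2dt^2+\frac{dr^2}{a(r)^2}+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad a=\sqrt{1-\frac{2m(r)}{r}} ,
\end{equation}
with $N,a>0$ for $r>r_0$. The functions $\rho$ and $p_T$ are locally bounded, $p$ is locally Lipschitz, and the field equations hold almost everywhere. At infinity $N\to1$, $m\to M$ and $r^3p\to0$. At the inner boundary there is one of the following:
\begin{itemize}
\item a \emph{regular centre}, with $r_0=m_0=0$ and $\rho$, $p$ bounded near it;
\item a \emph{core} of mass $m_0>0$ and radius $r_0\ge2m_0$, with $m\to m_0$ and $p\to0$ as $r\downarrow r_0$. It may be a black hole or a star, and nothing is assumed about its interior.
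\end{itemize}
In both cases $m_0<M$. For some $\Omega>0$ the matter in $r>r_0$ obeys
\begin{equation}\label{EC}
\rho\ge0,\qquad p\ge0,\qquad -\rho\le p+2p_T\le\Omega\rho .
\end{equation}
The lower bound on $p+2p_T$ is the strong energy condition, and it is automatic if $p_T\ge0$. Every collisionless gas satisfies (\ref{EC}) with $\Omega=1$. If its particles have speeds below $u$, it does so with $\Omega=u^2$.

The linearized equations on (\ref{metric}) have coefficients independent of $t$, so a steady source drives waves of its own coordinate frequency. A source at rest at radius $r$, with proper frequency $f_0$, is thus received at infinity with
\begin{equation}\label{shift}
\frac{f}{f_0}=\frac1{1+z}=N(r).
\end{equation}
This standard relation holds at any wavelength. The potential of the earth, $7\times10^{-10}$ in magnitude, is neglected. The problem is to find the range of $N(r)$. Put
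\begin{equation}\label{defs}
q=1+2\Omega,\qquad a_0=\sqrt{1-\frac{2m_0}{r}},\qquad \beta=\min\Big\{a_0,\frac1{qa_0}\Big\},\qquad m_*=\frac r2(1-\beta^2).
\end{equation}

\begin{theorem}\label{T1}
Under (\ref{EC}), for every $r>r_0$,
\begin{equation}\label{main}
\mathcal F(r)\le\frac f{f_0}\le a_0(r),\qquad
\mathcal F(r)=\begin{cases}\beta\,(m_*/M)^\Omega, & m_*\le M,\\[3pt] \sqrt{1-2M/r}, & m_*\ge M.\end{cases}
\end{equation}
For all fixed $\Omega$, $r_0$, $m_0$, $M$ and $r$, the two bounds are the infimum and the supremum of $f/f_0$.
\end{theorem}

For a regular centre $\beta=1/q$, and the theorem gives
\begin{equation}\label{regular}
1+z\le(1+2\Omega)\Big(\frac{r_\Omega}{r}\Big)^{\Omega}\quad\text{for}\quad r\le r_\Omega=\frac{2Mq^2}{q^2-1}.
\end{equation}
Here $r_\Omega$ is the least radius of a body of mass $M$ \cite{Andreasson}, and at $r=r_\Omega$ one has the surface value $z\le2\Omega$. For $\Omega=1$,
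\begin{equation}\label{27}
1+z\le\frac{27M}{4r}\quad\text{for}\quad r\le\frac{9M}4 .
\end{equation}

\section{Derivation of the Bounds}\label{S2}

\subsection{Field equations}

Let a dot denote $ra\,d/dr$, so that $\dot r=ar$. Put $w=\dot N/N$ and $y=8\pi r^2p$. The Einstein equations are
\begin{align}
2\dot a&=1-a^2-8\pi r^2\rho,\label{E1}\\
y&=a^2+2aw-1,\label{E2}\\
\dot w+aw+w^2&=4\pi r^2(\rho+p+2p_T).\label{E3}
\end{align}
In particular $w\ge0$. With a prime for $d/dr$, they imply
\begin{equation}\label{TOV}
r(r^2p)'=r^2\Big[2p_T-(\rho+p)\frac{rN'}N\Big],\qquad \frac{rN'}{N}=\frac{m+4\pi r^3p}{r-2m}.
\end{equation}

Two elementary estimates follow. By (\ref{E1}) and (\ref{E2}), the dot derivative of $\ln(N/a)$ is $4\pi r^2(\rho+p)/a\ge0$. Since $N/a\to1$, one has $N\le a\le a_0$. By (\ref{E3}), the Komar mass $K=rNw=(N/a)(m+4\pi r^3p)$ is non-decreasing, and it tends to $M$. Hence $NN'=KN/(ar^2)\le M/r^2$. Integration from infinity gives
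\begin{equation}\label{easy}
N\le a_0,\qquad N^2\ge1-\frac{2M}r .
\end{equation}
Both are of a familiar kind \cite{MV,YL}. The second is empty for $r\le2M$.

To reach smaller radii, define
\[
k=1+\Omega,\qquad v=w+ka,\qquad \eta=w-\Omega a,\qquad D=4\pi r^2(\Omega\rho-p-2p_T)\ge0 .
\]
Up to a factor, $v^2$ is the function used in Ref.~\cite{KS}. Equations (\ref{E1}) and (\ref{E3}) give
\begin{equation}\label{vdot}
\dot v=\frac k2(1-a^2)-aw-w^2-D=\frac{k^2-v^2-qw^2}{2k}-D .
\end{equation}
One has $qa=v-\eta$ and $qw=\Omega v+k\eta$, and (\ref{E2}) becomes $v^2-\eta^2=q(1+y)$. Since $y\ge0$, one can define
\begin{equation}\label{sigma}
\sigma=\sqrt{v^2-q}\ \ge|\eta|,\qquad\text{so that}\qquad qy=\sigma^2-\eta^2 .
\end{equation}
Substituting $1-a^2=2aw-y$ in (\ref{vdot}) gives $\dot v=-w\eta-ky/2-D$, that is,
\begin{equation}\label{vdot2}
q\dot v=-\Omega v\eta-\frac k2(\eta^2+\sigma^2)-qD .
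\end{equation}

Now introduce
\[
b_\pm=\frac{v\pm\sigma}q,\qquad w_\pm=\frac{\Omega v\mp k\sigma}q=\frac{1-b_\pm^2}{2b_\pm}.
\]
The $b_\pm$ are the two values of $a$ for which $p=0$ at the given $v$. They satisfy $b_+b_-=1/q$ and $b_-\le q^{-1/2}\le b_+$, and $db_\pm/dv=\pm b_\pm/\sigma$ where $\sigma>0$. Also $w_->0$. Completing the square in (\ref{vdot2}) in two ways gives
\begin{equation}\label{key}
\dot v=-\eta\,w_\pm-\frac k{2q}(\sigma\pm\eta)^2-D .
\end{equation}
Each sign yields one lemma.

\subsection{Two monotone quantities}

\begin{lemma}\label{L1}
For all $r>r_0$ one has $b_-\ge\beta$. If $m_0>0$, there is no matter in $r_0<r<qm_0/\Omega$.
\end{lemma}

\begin{proof}
By (\ref{vdot}), $v$ cannot increase while $v\ge k$. Once $v\le k$, this inequality therefore persists outwards. It is equivalent to $b_+\le1$. At a regular centre $v\to k$, so $b_+\le1$ and $b_-\ge1/q=\beta$ everywhere. This case recovers the bound of Ref.~\cite{Andreasson}.

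Let $m_0>0$ and $r_1=\max\{r_0,qm_0/\Omega\}$. For $r_0<r<r_1$, (\ref{TOV}) gives $rN'/N\ge m_0/(r-2m_0)>\Omega$. As $2p_T\le\Omega\rho$, it also gives
\[
r(r^2p)'\le-r^2\rho\,(rN'/N-\Omega)\le0 .
\]
Since $p\ge0$ and $p\to0$ at $r_0$, it follows that $p=0$, then $\rho=0$, and then $p_T=0$. (Ref.~\cite{AR} has this gap for traceless matter.) In this region $y=0$ and $a=a_0<q^{-1/2}$, so $b_-=a_0=\beta$.

At $r_1$ one has $y=0$ and $a=a_0\ge q^{-1/2}$, so $b_+=a_0<1$. Hence $b_+\le1$ and $w_+\ge0$ for $r\ge r_1$. Consider the continuous function
\[
\hat m=\frac r2(1-b_+^2)=rb_+w_+ ,\qquad \hat m(r_1)=m_0 .
\]
Where $\sigma=0$, it equals $\Omega r/q\ge m_0$. Where $\sigma>0$, the upper sign in (\ref{key}) gives $\dot v\le-\eta w_+$, and so
\[
\dot{\hat m}=rb_+\Big(aw_+-\frac{b_+\dot v}\sigma\Big)\ge\frac{rb_+w_+}\sigma\,(a\sigma+b_+\eta)=\frac{rb_+w_+\,v\,(\sigma+\eta)}{q\sigma}\ge0 .
\]
Thus $\hat m\ge m_0$ for all $r\ge r_1$. This means $b_+\le a_0$, and hence $b_-\ge1/(qa_0)=\beta$.
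\end{proof}

Let $g(b)=b(1-b^2)^\Omega$. Since $g'/g=(1-qb^2)/[b(1-b^2)]$, the function $g$ increases on $(0,q^{-1/2}]$.

\begin{lemma}\label{L2}
The function $Q=N/[r^\Omega g(b_-)]$ is non-increasing in $r$. More precisely,
\begin{equation}\label{mono}
\frac{\dot Q}Q=-\frac1{w_-}\Big[\frac k{2q}(\sigma-\eta)^2+D\Big].
\end{equation}
\end{lemma}

\begin{proof}
From $1-qb_-^2=2b_-\sigma$ one gets $g'(b_-)/g(b_-)=\sigma/(b_-w_-)$. Hence
\[
\frac{d}{dv}\ln g(b_-)=-\frac1{w_-}.
\]
The right side is continuous up to $\sigma=0$, so $\ln g(b_-)$ is a $C^1$ function of $v$ on $[\sqrt q,\infty)$. The chain rule gives
\[
\dot Q/Q=w-\Omega a+\dot v/w_-=\eta+\dot v/w_- .
\]
The lower sign in (\ref{key}) now gives (\ref{mono}).
\end{proof}

\subsection{Proof of the inequalities}

The upper bound in (\ref{main}) and the lower bound for $m_*\ge M$ are contained in (\ref{easy}).

Suppose $m_*\le M$, and let $R=qM/\Omega$. Since $\beta^2\le1/q$, one has $r=2m_*/(1-\beta^2)\le R$. By (\ref{easy}), $N(R)\ge q^{-1/2}$, while
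\[
g(b_-)\le g(q^{-1/2})=q^{-1/2}(2\Omega/q)^\Omega .
\]
Therefore $Q(R)\ge(2M)^{-\Omega}$. Lemmas \ref{L2} and \ref{L1} give
\[
N(r)=Q(r)\,r^\Omega g(b_-)\ge\Big(\frac r{2M}\Big)^\Omega g(\beta)=\beta\Big(\frac{m_*}M\Big)^\Omega .
\]

\subsection{Proof of optimality}\label{S24}

Let the source be at $r_s$, evaluate $a_0$, $\beta$ and $m_*$ there, and leave $r_0<r<r_s$ empty. Two known structures will be combined.

The first is the self-similar Einstein cluster \cite{Einstein,RS1}. For $0<m_1<M$ it occupies $qm_1/\Omega\le r\le qM/\Omega$, with
\begin{equation}\label{cluster}
m=\frac{\Omega r}q,\qquad p=0,\qquad 2p_T=\Omega\rho,\qquad N=q^{-1/2}\Big(\frac mM\Big)^\Omega .
\end{equation}
It joins the vacuum at both edges with no surface layer. In the vacuum beneath it $N/a=(m_1/M)^\Omega$. If $a_0\le q^{-1/2}$, then $\beta=a_0$ and $m_*=m_0$, and the cluster with $m_1=m_0$ attains the lower bound.

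The second is a thin shell, which is needed when $a_0>q^{-1/2}$. It will be built with finite density. Suppose first that $m_*<M$. From $r_s$ outwards take $8\pi r^2\rho=\Lambda$, a large constant, and $D=0$. With $a$ as the independent variable and $w=v-ka$, the field equations read
\begin{equation}\label{shell}
\frac d{da}\big(v,\ \ln r,\ \ln N\big)=\frac{\big(k(1-a^2)-2aw-2w^2,\ \ 2a,\ \ 2w\big)}{1-a^2-\Lambda}.
\end{equation}
They start from $a=a_0$ and the vacuum value $v=(qa_0+1/a_0)/2$.

As $\Lambda\to\infty$, the three functions tend to their initial values in $C^1[\beta/2,a_0]$. Consequently
\[
y=2av-qa^2-1\longrightarrow q(a_0-a)(a-\beta)\qquad\text{in }C^1 .
\]
Both zeros of the limit are simple, and $y(a_0)=0$ exactly. For large $\Lambda$, then, $y$ is positive between $a_0$ and a next zero, which tends to $\beta$. End the shell at that zero. Since $y$ stays bounded, $2p_T=\Omega\rho-p\ge0$ in the shell, and (\ref{EC}) holds.

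The mass $m_1$ at the outer edge of the shell tends to $m_*<M$. That edge lies inside $qm_1/\Omega$, because $\beta<q^{-1/2}$. One can therefore continue with vacuum and then with the cluster (\ref{cluster}). The result has total mass $M$ and
\[
N(r_s)\longrightarrow\beta\,(m_*/M)^\Omega .
\]

For the remaining cases, note that matter obeying (\ref{EC}) with $\Omega'<\Omega$ also obeys it with $\Omega$. The quantity $m_*$ is a continuous non-decreasing function of $\Omega'$, and it tends to $m_0$ as $\Omega'\to0$.

If $m_*\ge M$, let $\Omega'$ increase to the least value at which $m_*=M$. The constructions above then give $N(r_s)\to\sqrt{1-2M/r_s}$.

Finally let $\Omega'\to0$. Then $\beta\to a_0$ and $(m_*/M)^{\Omega'}\to1$. This includes the case $m_0=0$, where $m_*\sim2\Omega'r_s$. Hence $N(r_s)\to a_0$, and Theorem \ref{T1} is proved. \qed

\section{Dominant Energy Condition}

Now replace (\ref{EC}) by
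\begin{equation}\label{DEC}
0\le p\le\rho,\qquad 0\le p_T\le\rho .
\end{equation}
Theorem \ref{T1} applies with $\Omega=3$, but the true exponent is 2. In this section the variables of Section \ref{S2} are taken with $\Omega=2$. Thus $v=w+3a$, $\eta=v-5a$ and $\sigma^2=v^2-5$. Define
\begin{equation}\label{Phi}
\Phi(v)=\frac52\Big[\sqrt2\,\ln\frac{v+\sigma}{\sqrt5}-\ln\frac{v+\sqrt2\,\sigma}{\sqrt5}\Big],\qquad \frac{d\Phi}{dv}=\frac5{2(v+\sqrt2\,\sigma)} .
\end{equation}
Let $v_*$ be the supremum of $v$ over all solutions with a regular centre that obey (\ref{DEC}).

\begin{theorem}\label{T2}
Assume (\ref{DEC}).

(a) For a regular centre and $r\le5M/2$,
\begin{equation}\label{DECbound}
1+z\le C\Big(\frac Mr\Big)^2,\qquad C=\frac{25\sqrt5}4\,e^{\Phi(v_*)}<23.44 .
\end{equation}
The constant $C$ is optimal at each $r\le M$.

(b) For a core with $r_0<5m_0/2$, the region $r_0<r<5m_0/2$ is empty. In it $N/a_0\ge(m_0/M)^2$, and equality is attained.
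\end{theorem}

Karageorgis and Stalker \cite[Theorem 4.1(5)]{KS} evaluated $4v_*^2\simeq37.924$, which gives $C\simeq22.66$. The proof does not use this numerical value.

\begin{proof}
Now $D$ may be negative, but $D\ge-y/2$, with equality when $p_T=\rho$. Equations (\ref{sigma}) and (\ref{vdot2}) give
\begin{align}
5\dot v\le-2v\eta-2\eta^2-\sigma^2&=5-\tfrac12v^2-2\big(\eta+\tfrac12v\big)^2\label{D1}\\
&=-2\eta\,(v+\sqrt2\,\sigma)-(\sqrt2\,\eta-\sigma)^2 .\label{D2}
\end{align}
Since $v\to3$ at a regular centre, (\ref{D1}) shows that $3\le v_*\le\sqrt{10}$, as in Ref.~\cite{KS}.

By (\ref{D2}), $\eta+\dot\Phi\le0$, so $Nr^{-2}e^{\Phi}$ is non-increasing. At $r=5M/2$ one has $N\ge5^{-1/2}$ by (\ref{easy}), and $\Phi\ge0$. Hence
\begin{equation}\label{D3}
N(r)\ge\frac1{\sqrt5}\Big(\frac{2r}{5M}\Big)^2e^{-\Phi(v(r))}\qquad(r\le5M/2).
\end{equation}
This proves the inequality in (a). The number 23.44 comes from $v_*\le\sqrt{10}$.

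In (b), the argument for the gap in Lemma \ref{L1} applies, because it used only $\rho,p\ge0$ and $2p_T\le\Omega\rho$. At $r=5m_0/2$ one then has $a_0=5^{-1/2}$, $v=\sqrt5$ and $\Phi=0$, so (\ref{D3}) gives the bound. The cluster (\ref{cluster}) with $\Omega=2$ and $m_1=m_0$ obeys (\ref{DEC}) and attains it.

It remains to show that $C$ is optimal at a given $r_s\le M$. The construction has four layers.

(i) If $v_*>3$, choose a solution and a radius at which $v$ is close to $v_*$ and $\dot v>0$. There $\eta<0$ by (\ref{D1}). Keep the interior of that radius, rescaled so that the radius is $r_s$. If $v_*=3$, use an empty interior, for which $v=3$ and $\eta=-2$.

(ii) Add a shell with $8\pi r^2\rho=\Lambda$ and $p_T=\rho$. As in (\ref{shell}), $v$, $r$ and $N$ change by $O(1/\Lambda)$ in $C^1$ while $a$ decreases. Stop when $\eta=v-5a$ reaches $\sigma/\sqrt2$. For large $\Lambda$ the function $5y=\sigma^2-\eta^2$ first increases, and it stays positive and bounded. So (\ref{DEC}) holds.

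(iii) Continue with $\eta=\sigma/\sqrt2$ and with equality in (\ref{D2}), which means $p_T=\rho$. Then
\[
\dot\sigma=-\frac{\sqrt2}5\,v\,(v+\sqrt2\,\sigma)\le-\sqrt2,\qquad \dot a=\frac{5-\sigma^2}{25}\ge0 ,
\]
since $\sigma^2\le5$. The layer ends at $\sigma=0$, where $p=0$ and $a^2=1/5$. Hence $a^2\le1/5$ throughout, and (\ref{E1}) gives
\[
8\pi r^2\rho\ge\frac25+\frac{2\sigma^2}{25}\ge\frac{\sigma^2}{10}=y .
\]
So (\ref{DEC}) holds here as well. Across the layer $\ln r$ grows by at most $1/\sqrt2$. The final mass $2r/5$ is therefore less than $0.82\,r_s<M$ for large $\Lambda$.

(iv) Attach the cluster (\ref{cluster}) with $\Omega=2$, up to total mass $M$.

The function $Nr^{-2}e^\Phi$ is constant in (iii) and (iv), and (\ref{D3}) is an equality at $r=5M/2$. So (\ref{D3}) becomes an equality at $r_s$ as $\Lambda\to\infty$, with $v(r_s)$ arbitrarily close to $v_*$.
\end{proof}

\section{Sample Calculations}

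Table \ref{tab} lists the bounds for a source in a body with a regular centre. For slowly moving matter the largest redshift grows only logarithmically with depth: by (\ref{regular}), $\ln(1+z)\le2\Omega+\Omega\ln(r_\Omega/r)$.

\begin{table}[h]
\centering
\caption{Infimum of $f/f_0$ for a source at radius $r$ in a body of total mass $M$ with a regular centre.}\label{tab}
\medskip
\begin{tabular}{|c|c|c|c|c|}\hline
$r/M$ & $\Omega=0.01$ & $\Omega=1/4$ & $\Omega=1$ & Condition (\ref{DEC})\\ \hline\hline
10 & 0.964 & 0.894 & 0.894 & 0.894\\ \hline
1 & 0.943 & 0.484 & 0.148 & $4.41\times10^{-2}$\\ \hline
0.1 & 0.921 & 0.272 & 0.0148 & $4.41\times10^{-4}$\\ \hline
0.01 & 0.900 & 0.153 & 0.00148 & $4.41\times10^{-6}$\\ \hline
\end{tabular}
\end{table}

The two examples of Ref.~\cite{Sousa} can now be revisited. For a star with $M=M_\odot$ and radius 10 km, (\ref{first}) gives $f/f_0\simeq0.85$, and the exact surface value is $0.839$. If the star obeys (\ref{EC}) with $\Omega=1$, a source at $r=5$ km has $f/f_0\ge0.639$, and one at $r=2$ km has $f/f_0\ge0.200$. No further knowledge of the equation of state is needed.

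The value $f/f_0=1/2$ for a black hole comes from using (\ref{first}) at the horizon, where the exact ratio is zero. The usual ringdown frequencies already refer to the time of a distant observer, so an isolated hole needs no correction. A further shift must come from its surroundings.

Suppose then that a core sits in an empty cavity $r_0<r<r_g$. There $E=N/a_0$ is constant, and the geometry is that of the isolated core, with $Et$ as Schwarzschild time. Every frequency produced in the cavity is received multiplied by $E$. The configurations of Section \ref{S24} are empty below $r_s$, so Theorem \ref{T1} gives the optimal bounds
\begin{equation}\label{cavity}
\frac{\mathcal F(r_g)}{a_0(r_g)}\le E\le1 .
\end{equation}
For $r_0<qm_0/\Omega$ the cavity is automatic, by Lemma \ref{L1}, and
\begin{equation}\label{hole}
E\ge(m_0/M)^\Omega .
\end{equation}
Under (\ref{DEC}) the same holds with $\Omega=2$, by Theorem \ref{T2}(b).

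A black hole has temperature $E/(8\pi m_0)$. The case $\Omega=1$ of (\ref{hole}) is therefore the bound of Ref.~\cite{AR}, which is proved there without the strong energy condition. For $\Omega=1$ and $r_g>3m_0$, (\ref{cavity}) is strictly stronger:
\[
E\ge\frac{r_g^2\,(4r_g-9m_0)}{27M\,(r_g-2m_0)^2}\qquad\text{when }m_*(r_g)\le M .
\]
A shift of 50\% thus requires $M\ge\sqrt2\,m_0$ under (\ref{DEC}), and $M\ge2m_0$ for collisionless matter. It requires $M\ge5m_0/2$ if the collisionless matter stays outside $6m_0$.

\section{Resonant Detectors}

Let a core with $r_0<qm_0/\Omega$ emit a line that would be received at $f_1$ if the core were isolated. A detector covering $[f_-,f_+]$ contains this line for every environment allowed by (\ref{EC}) if and only if
\begin{equation}\label{band}
f_1\le f_+\qquad\text{and}\qquad (m_0/M)^\Omega f_1\ge f_- .
\end{equation}
The condition is necessary because both bounds on $E$ are optimal.

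Take the range 904.7--921.3 Hz quoted for EXPLORER in Ref.~\cite{Sousa}, for which $f_+/f_-=1.018$. Surrounding matter with 1.8\% of the mass of the core can carry a line across this range if $\Omega=1$. Under (\ref{DEC}), 0.9\% can do so.

Slow matter cannot. For speeds below $0.01c$, that is $\Omega=10^{-4}$, and any $M\le10^{15}m_0$, (\ref{hole}) limits the shift of a line at 907.2 Hz to less than 3.2 Hz. This holds for every density profile.

\section{Limits of Validity}

Equation (\ref{shift}) gives the frequency of whatever radiation arrives. A deep well might still trap most of it, as happens for some rays in very compact stars \cite{Stuchlik}, or might invalidate geometric optics. Lemma \ref{L2} controls both effects.

In the next two propositions the centre is regular and $\Omega=1$. Then $1/3\le b_-\le1/\sqrt3$, so $8/27\le g(b_-)\le2/(3\sqrt3)$. Since $N/r=Q\,g(b_-)$, a source at $r_s>0$ has
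\begin{equation}\label{barrier}
\frac{N(r)}r\le\frac{3\sqrt3}4\,\frac{N(r_s)}{r_s}\qquad\text{for all }r\ge r_s .
\end{equation}

\begin{proposition}
Of the null rays emitted isotropically by a source at rest, a fraction of at least $1-\sqrt{11/27}\simeq0.36$ reaches infinity. The constant is optimal.
\end{proposition}

\begin{proof}
A ray at angle $\alpha$ to the radial line has impact parameter $B=r_s\sin\alpha/N(r_s)$, and it can turn only where $r/N=B$. If $\sin\alpha<4/(3\sqrt3)$, then (\ref{barrier}) gives $r/N>B$ for all $r\ge r_s$, so an outgoing ray escapes.

An ingoing ray with $B>0$ turns and comes back to $r_s$, since $r/N\to0$ at the centre, unless $B$ is a critical value of the $C^1$ function $r/N$. These values form a null set. The two cones together cover the fraction $1-\sqrt{1-16/27}$ of the sky.

For the configurations of Section \ref{S24} with $r_s<9M/4$, one has $r_s/N(r_s)\to27M/4$, while $r/N=3\sqrt3M$ at $r=3M$. In the limit, no ray outside the two cones escapes.
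\end{proof}

At finite wavelength the response of the matter has to be specified. Take axial waves of multipole $\ell\ge2$ that obey
\begin{equation}\label{RW}
\frac{d^2\psi}{dx^2}+(\omega^2-V)\psi=0,\qquad V=N^2\Big[\frac{\ell(\ell+1)}{r^2}-\frac{6m}{r^3}+4\pi(\rho-p)\Big],
\end{equation}
where $dx=dr/(Na)$. This is the equation for a perfect fluid \cite{CF}, and for the halos of Refs.~\cite{Cardoso,Pezzella}.

\begin{proposition}
Let $\psi$ solve (\ref{RW}) with $\psi e^{-i\omega x}\to1$ at infinity. Let $\omega_0=(1+z)\omega>0$ be its proper frequency at $r_s$. Then, for all $r\ge r_s$,
\[
|\psi e^{-i\omega x}-1|\le e^\varepsilon-1,\qquad \varepsilon=\frac{4\ell(\ell+1)\,[1+\ln(1+z)]}{\omega_0r_s}.
\]
\end{proposition}

\begin{proof}
Put $L=\ell(\ell+1)$. Since $v\le2$, one has $a\ge b_-\ge1/3$ and $y\le\sigma^2/3\le1/3$. Hence $r^2V/N^2\ge L-8/3-1/6>0$. Equations (\ref{E1}) and (\ref{E2}) give
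\[
V\,dx=\frac{N\,(L-2+a^2)}{ar^2}\,dr-d\Big(\frac{Na}r\Big).
\]
Write $N_s=N(r_s)$. Use (\ref{barrier}) for $r\le r_s/N_s$, and $N\le1$ beyond. Then
\begin{align*}
I=\int_{r\ge r_s}V\,dx&\le\frac{N_s}{r_s}\Big\{1+3(L-1)\Big[1+\frac{3\sqrt3}4\ln(1+z)\Big]\Big\}\\
&\le\frac{4LN_s}{r_s}\,[1+\ln(1+z)] .
\end{align*}
The function $\chi=\psi e^{-i\omega x}$ satisfies
\[
\chi(x)=1+\int_x^\infty\frac{e^{2i\omega(x'-x)}-1}{2i\omega}\,V(x')\chi(x')\,dx' .
\]
The fraction has modulus at most $1/\omega$, so iteration gives $|\chi-1|\le e^{I/\omega}-1$. Finally $I/\omega\le\varepsilon$, because $\omega=N_s\omega_0$.
\end{proof}

For these waves, geometric optics is thus accurate when the wavelength measured at the source is sufficiently small compared with $r_s$. The depth of the well enters only through a logarithm.

Three restrictions should be kept in mind.

(i) The background is static and spherical, and the emitter is at rest and does not disturb it. Motion of the emitter adds a Doppler factor. Rotation and collapse are not covered.

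(ii) The factor $E$ applies to signals formed in the cavity. It does not describe later echoes from the matter, or the full quasinormal spectrum of the core together with its environment.

(iii) Optimality holds within the stated energy conditions. It is not claimed that the extremal configurations are stable or occur in nature.

\section{Conclusion}

The first-order estimate of the frequency shift of gravitational waves has been replaced by optimal bounds that hold at any depth in a static spherical body. If $p+2p_T\le\Omega\rho$, the largest value of $1+z$ grows as $(M/r)^\Omega$, with the exact constant given by Theorem \ref{T1}. Under the dominant energy condition with non-negative pressures it grows as $(M/r)^2$. For a regular centre and $\Omega=1$, which includes every collisionless gas, more than a third of the rays escape from any depth.

For detectors, the results give the exact band that must be covered in order to allow for an unknown environment of given mass. Whether similar bounds hold without spherical symmetry remains open.

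\end{document}
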